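\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,enumerate,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\bbZ}{{\mathbb Z}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Asymptotically Optimal Reconstruction Codes\\ for One and Two Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
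A reconstruction code allows a receiver to recover a codeword of length $n$ from any $N$ distinct noisy reads. Chrisnata, Kiah and Yaakobi (2020) proved that, for one deletion and two reads, the optimal redundancy is $\log_2\log_2 n+\Theta(1)$.

We determine the optimal redundancy for two deletions to first order: it is $(1+o(1))\log_2 n$ for every fixed $N\ge2$. The best previous codes had about $3\log_2 n$ redundant bits for $N\in\{2,3\}$ and $2\log_2 n$ for $N=4$. For one deletion and two reads, we show that the largest code has size $2^{n+1}/(\log_2 n+\log_2\log_2 n+O(1))$. Finally, for every fixed number of deletions, we locate the range of $N$ in which the optimal redundancy is $(1+o(1))\log_2 n$.
\end{abstract}

\section{Introduction}

DNA-based storage systems and racetrack memories return several copies of each stored word, and these copies may suffer deletions \cite{Chee,Cai}. A code designed for such a device can use the additional copies in place of redundant bits.

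The underlying model is Levenshtein's \emph{sequence reconstruction problem} \cite{Lev01}, which asks how many distinct reads determine a word from a given codebook. Cai, Kiah, Nguyen and Yaakobi \cite{Cai} turned it into a question of code design: if the number of reads $N$ is prescribed, how little redundancy suffices?

For one deletion, Chrisnata, Kiah and Yaakobi \cite{CKY20} answered this question up to an additive constant by proving that two reads require $\log_2\log_2 n-O(1)$ redundant bits. For two deletions, the answer has been known to first order only when $N\ge5$ \cite{SG23}. With two or three reads, the known bounds differ by a factor of three.

We close this gap. We show that two deletions can be corrected from two reads with $(1+o(1))\log_2 n$ redundant bits, which is what one deletion costs with one read. We also sharpen the theorem of \cite{CKY20} and derive consequences for any fixed number of deletions. The next section reviews earlier work and states the results.

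\section{Preliminaries}

All words are binary, logarithms are to base two, and $[n]=\{1,\ldots,n\}$. We assume throughout that $n$ is sufficiently large. Let $\D_t(\bx)$ be the set of words obtained from $\bx$ by exactly $t$ deletions. A set $\C\subseteq\{0,1\}^n$ is an \emph{$(n,N;\D_t)$-reconstruction code} if $|\D_t(\bx)\cap\D_t(\by)|<N$ for all distinct $\bx,\by\in\C$. We study
\[
\rho(n,N;\D_t)\triangleq\min\{n-\log|\C| : \C \text{ is an $(n,N;\D_t)$-reconstruction code}\},
\]
which is nonincreasing in $N$.

\subsection{Deletion Balls and Their Intersections}

We use the following classical facts.

\begin{theorem}[Levenshtein \cite{Lev66,Lev01b}]\label{thm:lev}
Fix $t\ge1$.
\begin{enumerate}[(i)]
\item If $\bx$ has $r\ge t$ runs, then $\binom{r-t+1}{t}\le|\D_t(\bx)|\le\binom{r+t-1}{t}$.
\item Distinct words of length $n$ satisfy $|\D_t(\bx)\cap\D_t(\by)|=O(n^{t-1})$. For $t=1$, the intersection has size at most two.
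\item We have $t\log n-O(1)\le\rho(n,1;\D_t)\le2t\log n+O(1)$ and $\rho(n,1;\D_1)=\log n+O(1)$.
\end{enumerate}
\end{theorem}

En Gad \cite{EnGad} recently lowered the upper bound in (iii) to $(2t-1)\log n+O(\log\log n)$ for $t\ge2$.

A small intersection at one radius forces a small intersection at larger radii. Results of this type were obtained in \cite{GY,CKY20,PGK}, and Sun and Ge proved the following general form.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{SG26}}]\label{thm:lift}
Fix $1\le s<t$, $m\ge0$ and $0<\gamma\le1$. If $\bx,\by\in\{0,1\}^n$ have at most $\gamma n$ runs each and $|\D_s(\bx)\cap\D_s(\by)|\le m$, then
\[
|\D_t(\bx)\cap\D_t(\by)|\le m\frac{(\gamma n)^{t-s}}{(t-s)!}+O(n^{t-s-1}).
\]
\end{theorem}

\subsection{Reconstruction Codes for One and Two Deletions}

A word is \emph{alternating} if every two adjacent symbols differ. We write $\overline{\ba}$ for the complement of $\ba$.

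\begin{definition}
Words $\bx$ and $\by$ are \emph{Type-A-confusable} if $\bx=\bu\ba\bv$ and $\by=\bu\overline{\ba}\bv$ for an alternating word $\ba$ of length at least two.
\end{definition}

\begin{lemma}[\cite{Cai}]\label{lem:typeA}
Distinct words of equal length satisfy $|\D_1(\bx)\cap\D_1(\by)|=2$ if and only if they are Type-A-confusable.
\end{lemma}

The main theorem of \cite{CKY20}, whose upper bound comes from \cite{Chee,Cai}, is that $\rho(n,2;\D_1)=\log\log n+\Theta(1)$. Sun and Ge \cite{SG24} improved the construction and concluded that $\rho(n,2;\D_1)=\log\log n-1+o(1)$.

For two deletions, a code for five reads with about $2\log n$ redundant bits was given in \cite{CKY22}. The best previous upper bounds are due to Sun and Ge \cite{SG23,SG25} and are listed in Table~\ref{tab}. Sphere packing gives the lower bound $\log n-O(1)$ for every fixed $N$.

\begin{table}[ht]
\centering
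\renewcommand{\arraystretch}{1.25}
\caption{Upper bounds on $\rho(n,N;\D_2)$}\label{tab}
\begin{tabular}{|c|l|l|}
\hline
$N$ & Previous \cite{SG23,SG25} & This paper\\
\hline\hline
$2$ & $3\log n+O(\log\log n)$ & $\log n+O(\sqrt{\log n\log\log n})$\\
$3$ & $3\log n+O(1)$ & $\log n+O(\log\log n)$\\
$4$ & $2\log n+O(\log\log n)$ & $\log n+O(\log\log n)$\\
$\ge5$ & $\log n+\log\log n+O(1)$ & --\\
\hline
\end{tabular}
\end{table}

\subsection{Main Contributions}

\begin{itemize}
\item In Section~\ref{sec:one}, we determine the redundancy for one deletion up to $O(1/\log n)$.

\begin{theorem}\label{thm:one}
We have $\rho(n,2;\D_1)=\log(\log n+\log\log n)-1+O(1/\log n)$. Equivalently, the largest $(n,2;\D_1)$-reconstruction code has size $2^{n+1}/(\log n+\log\log n+O(1))$.
\end{theorem}

In the same section, we extend the lower bound of \cite{CKY20} to $t$ deletions.

\item In Section~\ref{sec:two}, we construct the codes for our main result.

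\begin{theorem}\label{thm:two}
For every fixed $N\ge2$, we have $\rho(n,N;\D_2)=(1+o(1))\log n$. More precisely,
\[
\log n+\log\log n-O(1)\le\rho(n,2;\D_2)\le\log n+O\big(\sqrt{\log n\log\log n}\big),
\]
and $\rho(n,N;\D_2)=\log n+O(\log\log n)$ for every fixed $N\ge3$.
\end{theorem}

\item In Section~\ref{sec:t}, we allow $N$ to grow with $n$ and treat any fixed number of deletions. Set $V_s=(n/2)^s/s!$.

\begin{theorem}\label{thm:t}
Fix $t\ge2$ and $0<\epsilon<1/2$. Then
\[
\rho(n,N;\D_t)=
\begin{cases}
\log n+O(\sqrt{\log n\log\log n}), & (1+\epsilon)V_{t-2}\le N<(2+\epsilon)V_{t-2},\\
\log n+O(\log\log n), & (2+\epsilon)V_{t-2}\le N\le(1-\epsilon)V_{t-1},\\
\log(\log n+\log\log n)-1+O(1/\log n), & (1+\epsilon)V_{t-1}\le N\le(2-\epsilon)V_{t-1},\\
o(1), & N\ge(2+\epsilon)V_{t-1}.
\end{cases}
\]
If $t\ge3$ and $N\le(1-\epsilon)V_{t-2}$, then $\rho(n,N;\D_t)\ge2\log n-O(1)$.
\end{theorem}

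Thus the range of $N$ with redundancy $(1+o(1))\log n$ begins at $V_{t-2}$ and ends at $V_{t-1}$. The last case is essentially due to Sun and Ge \cite{SG25}, who proved an $O(1)$ bound there.
\end{itemize}

We do not settle the case $N=1$ for two deletions. This is the classical problem of two-deletion-correcting codes, for which the coefficient of $\log n$ lies between $2$ and $3$ \cite{EnGad}. We also do not determine the second-order term in Theorem~\ref{thm:two}, or the behavior near the thresholds in Theorem~\ref{thm:t}.

\section{Sharp Bounds for $t=1$ and $N=2$}\label{sec:one}

By Lemma~\ref{lem:typeA}, an $(n,2;\D_1)$-reconstruction code is an independent set in the graph that joins Type-A-confusable words. As in \cite{CKY20}, we bound its size by a clique cover. The cliques there have a single size and sit in aligned blocks. Ours may start at any position, and they shrink as the position moves to the right. The upper bound on the redundancy is in the spirit of \cite{SG24}, and we include it to track the error term.

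\begin{proof}[Proof of Theorem~\ref{thm:one}]
Put $L=\frac12(\log n+\log\log n)$. We must show that the largest code has size $(1+O(1/\log n))2^n/L$.

\emph{Construction.} Let $M=\lceil L\rceil$. Discard the words that contain an alternating substring of length $2M-1$. They form a fraction at most $n2^{2-2M}\le4/\log n$ of all words. If two remaining words are Type-A-confusable, then the complemented substring covers between $1$ and $M-1$ even positions, all carrying the same symbol. So the two words have different values of $\sum_{i\text{ even}}x_i$ modulo $M$. The most frequent value gives a code of size at least $(1-4/\log n)2^n/M$.

\emph{Converse.} For $\ell\ge1$, let
\[
\Pi_\ell=\{000\,(01)^j(10)^{\ell-j}\,111 : j\in[\ell]\}.
\]
Any two of these $\ell$ patterns are Type-A-confusable. Every pattern ends with $1$ and contains $0000$ as a prefix and nowhere else. Hence two occurrences of patterns that start at different positions are disjoint, even when their values of $\ell$ differ.

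Let $\ell_0=\lfloor L\rfloor$ and $K=\lceil2\log\log n\rceil$. Starting at position $1$, lay out consecutive intervals $H_0,\ldots,H_K$ with $|H_k|=\lfloor n/2^{k+2}\rfloor$. A word has a \emph{hit} at $i\in H_k$ if a pattern from $\Pi_{\ell_0-k}$ starts at $i$.

Suppose that the first hit of $\bx$ is at $i\in H_k$, and replace that pattern by another one from $\Pi_{\ell_0-k}$. An earlier hit of the new word would be disjoint from the new pattern, so it would also be a hit of $\bx$. Thus the first hit is still at $i$. These replacements therefore partition the words with a hit into cliques. Put each remaining word in a clique by itself. If $\sigma$ is the size of the clique containing a uniformly random word, then the number of cliques is $2^n\,\mathbb E[1/\sigma]$.

The expected number of hits in $H_k$ is
\[
|H_k|(\ell_0-k)2^{-2(\ell_0-k)-6}\ge\frac{n}{2^{k+3}}\cdot\frac{\log n}{4}\cdot\frac{4^k}{64\,n\log n}=2^{k-11}.
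\]
Hits at two different positions are either mutually exclusive or independent, so the variance of this number is at most its mean. By Chebyshev's inequality, $H_k$ contains no hit with probability at most $2^{11-k}$. Since $\sigma<\ell_0-k$ implies that $H_k$ contains no hit,
\[
\mathbb E[1/\sigma]\le\frac1{\ell_0}+\sum_{k=0}^{K-1}2^{11-k}\Big(\frac1{\ell_0-k-1}-\frac1{\ell_0-k}\Big)+2^{11-K}
=\frac1{\ell_0}+O\Big(\frac1{\log^2n}\Big).
\]
A code has at most one word in each clique, and the theorem follows.
\end{proof}

Combining this bound with sphere packing extends it to more deletions.

\begin{proposition}\label{prop:lower}
For fixed $t\ge2$, we have $\rho(n,2;\D_t)\ge(t-1)\log n+\log\log n-O(1)$.
\end{proposition}

\begin{proof}
Let $\C$ be an $(n,2;\D_t)$-reconstruction code. Write each codeword as $\bx'\bx''$ with $|\bx'|=m=\lfloor n/2\rfloor$. Let $\C^*$ consist of the codewords in which both halves have at least $n/5$ runs. By Hoeffding's inequality, $|\C\setminus\C^*|\le2^{n-\Omega(n)}$.

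Fix $\bz\in\{0,1\}^{n-m-t+1}$ and consider the words of $\C^*$ with $\bz\in\D_{t-1}(\bx'')$. Two such words $\bx'\bx''$ and $\by'\by''$ have $|\D_1(\bx')\cap\D_1(\by')|\le1$, since appending $\bz$ to a word of this intersection gives a common read. In particular $\bx'\ne\by'$. So their first halves are distinct and form an $(m,2;\D_1)$-reconstruction code, and there are $O(2^m/\log n)$ of them.

By Theorem~\ref{thm:lev}(i), each word of $\C^*$ is counted for $\Omega(n^{t-1})$ choices of $\bz$. Hence $|\C^*|=O(2^n/(n^{t-1}\log n))$.
\end{proof}

\section{Reconstruction Codes for Two Deletions}\label{sec:two}

This section proves the upper bounds in Theorem~\ref{thm:two}. The following pairs are the hardest to separate.

\begin{example}
The words $\bu_0\,01\,\bu_1\,10\,\bu_2\,1\,\bu_3$ and $\bu_0\,10\,\bu_1\,1\,\bu_2\,01\,\bu_3$ have the two common reads $\bu_0\,0\,\bu_1\,1\,\bu_2\,1\,\bu_3$ and $\bu_0\,1\,\bu_1\,1\,\bu_2\,1\,\bu_3$. They differ by a Type-A change, a deletion and an insertion at three unrelated places. A code for two reads must exclude all such pairs, and we can afford only $n^{1+o(1)}$ syndrome values to do so.
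\end{example}

The proof has the following steps.
\begin{itemize}
\item In Section~\ref{sec:regular}, we attach an integer $g_i(\bx)$ to each position of a word. It depends only on nearby symbols.
\item In Section~\ref{sec:local}, we show that words with two common reads differ in at most three short windows.
\item In Section~\ref{sec:charge}, we show that each window acts on the sums $\sum_if(i)g_i(\bx)$ like a point charge, up to a small error.
\item In Sections~\ref{sec:three} and~\ref{sec:behrend}, we choose the weights $f$. Linear weights rule out two charges. Weights built from Behrend's construction \cite{Behrend} rule out three.
\end{itemize}

Several ingredients have precedents. Marker patterns are used for deletion codes in \cite{BGZ,LP}. Position-weighted sums over auxiliary sequences, combined with a regularity condition and a short local checksum, appear in \cite{GH,GGRW}. The structure of words with many common subsequences is studied in \cite{CKY22,SG23,Alon}. Yekhanin \cite{Yek} uses Behrend's construction to obtain asymptotically optimal nonbinary codes of Hamming distance four and five. In the Hamming setting positions do not move, whereas our weights must tolerate shifts.

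\subsection{Regular Words}\label{sec:regular}

Set
\[
R=\lceil\log n\rceil^2,\qquad \Lambda=50R,\qquad Q=\Lambda^7 .
\]
The five words $10^j1$ with $2\le j\le6$ are called \emph{markers}. For $i\in[n]$, let $\tau_j(\bx,i)$ be the last position before $i$ at which an occurrence of $10^j1$ in $\bx$ ends, or $0$ if there is none. Define
\[
g_i^{(j)}(\bx)=(-1)^{x_i+i-\tau_j(\bx,i)},\qquad
g_i(\bx)=\sum_{j=2}^6\Lambda^{j-2}g_i^{(j)}(\bx).
\]
Note that $|g_i(\bx)|\le2\Lambda^4$.

\begin{definition}
A word $\bx\in\{0,1\}^n$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] every substring of length $R$ contains every marker, and
\item[(R2)] $\big|\sum_{i\in I}g_i^{(j)}(\bx)\big|\le\sqrt{R|I|}$ for every interval $I\subseteq[n]$ and every $j$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:regular}
All but $o(2^n)$ words are regular. A regular word $\by$ has the following properties.
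\begin{enumerate}[(i)]
\item No substring of $\by$ of length at least $R$ has period at most four.
\item Let $\bx$ be any word. Suppose that $x_{i-R}\cdots x_i=y_{i'-R}\cdots y_{i'}$, or that $i=i'$ and $x_1\cdots x_i=y_1\cdots y_i$. Then $g_i^{(j)}(\bx)=g_{i'}^{(j)}(\by)$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Markers have length at most eight, so a random word violates (R1) with probability at most $5n(1-2^{-8})^{\lfloor R/8\rfloor}=o(1)$. Since $\tau_j(\bx,i)$ depends only on $x_1,\ldots,x_{i-1}$, the signs $g_1^{(j)},\ldots,g_n^{(j)}$ are independent and uniform for each $j$. By Hoeffding's inequality, (R2) fails with probability at most $10n^2e^{-R/2}=o(1)$.

A word of period at most four cannot contain $10^61$, which gives (i). In the first case of (ii), the last occurrence of each marker before $i'$ lies within the preceding $R$ positions, so $i-\tau_j(\bx,i)=i'-\tau_j(\by,i')$. The second case is immediate.
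\end{proof}

\subsection{Localizing the Differences}\label{sec:local}

\begin{definition}
A pair of words $(\bv,\bw)$ is \emph{visible} if $|\bv|-|\bw|$ is odd or if $\bv$ and $\bw$ are Type-A-confusable.
\end{definition}

\begin{lemma}\label{lem:structure}
Let $N\in\{2,3\}$, and let $\bx\ne\by$ be regular words with $|\D_2(\bx)\cap\D_2(\by)|\ge N$. Then
\begin{equation}\label{eq:factor}
\bx=\bu_0\bv_1\bu_1\cdots\bv_r\bu_r,\qquad \by=\bu_0\bw_1\bu_1\cdots\bw_r\bu_r,
\end{equation}
where $|\bv_k|,|\bw_k|\le23R$ for all $k$, $|\bu_k|\ge R$ for $0<k<r$, and the offsets $\delta_k=\sum_{l\le k}(|\bw_l|-|\bv_l|)$ satisfy $|\delta_k|\le2$. Moreover, one of the following holds.
\begin{enumerate}[(a)]
\item $r=1$.
\item $r=2$ and at least one pair $(\bv_k,\bw_k)$ is visible.
\item $r=3$, all three pairs are visible, and $N=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $N$ common reads. For each chosen $\bz$, fix two-element sets $E_\bz,F_\bz\subseteq[n]$ whose deletion from $\bx$ and $\by$, respectively, gives $\bz$. Match the surviving positions of $\bx$ with those of $\by$ in order. Let $P$ be the union of all the sets $E_\bz$ and $F_\bz$, so that $|P|\le12$. Split $P$ into groups by cutting at every gap larger than $2R$.

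Suppose that one group ends at $p$ and the next begins at $p'$. The matching for $\bz$ sends every $i\in[p+3,p'-3]$ to $i+\delta$, where $\delta=|F_\bz\cap[p]|-|E_\bz\cap[p]|\in[-2,2]$. If two chosen reads gave different values $\delta$ and $\delta'$, then $y_{i+\delta}=x_i=y_{i+\delta'}$ for at least $2R-4\ge R$ consecutive values of $i$. This contradicts Lemma~\ref{lem:regular}(i). So all the matchings agree on $[p+3,p'-3]$. They are also all the identity on $[1,\min P-3]$ and on $[\max P+3,n]$.

Take the substrings of $\bx$ on these intervals as the words $\bu_k$. This gives a factorization \eqref{eq:factor} with $|\bv_k|\le22R+5$ and $|\bw_k|\le22R+9$, and with the stated bounds on $|\bu_k|$ and $\delta_k$. Each chosen read has the form $\bu_0\bz_1\bu_1\cdots\bz_r\bu_r$, where $\bz_k$ is a common subsequence of $\bv_k$ and $\bw_k$, and
\[
\sum_k(|\bv_k|+|\bw_k|-2|\bz_k|)=4.
\]
Let $d_k$ be the least number of insertions and deletions that transform $\bv_k$ into $\bw_k$. Then $d_k\le|\bv_k|+|\bw_k|-2|\bz_k|$ and $d_k\equiv|\bv_k|-|\bw_k|\pmod2$. As $\bx\ne\by$, we get $\sum_kd_k\in\{2,4\}$. Whenever $d_k=0$, merge $\bv_k=\bw_k$ with its two neighbors into a single common factor. This preserves the stated bounds, and it remains to examine the nonzero $d_k$.

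If they sum to $2$, then they are $(2)$ or $(1,1)$, and (a) or (b) holds.

If they sum to $4$, then every $\bz_k$ is a longest common subsequence of $\bv_k$ and $\bw_k$. Hence $N\le\prod_km_k$, where $m_k$ is the number of distinct longest common subsequences. If $d_k\le2$ and $|\bv_k|\ne|\bw_k|$, then the shorter word is a subsequence of the longer one and $m_k=1$. If $d_k=2$ and $|\bv_k|=|\bw_k|$, then $m_k\le2$, with equality only for a Type-A-confusable pair, by Theorem~\ref{thm:lev}(ii) and Lemma~\ref{lem:typeA}. So $(1,1,1,1)$ is impossible, $(2,1,1)$ gives (c), both $(2,2)$ and $(3,1)$ give (b), and $(4)$ gives (a).
\end{proof}

\subsection{Charges and Weighted Sums}\label{sec:charge}

Fix $\bx$, $\by$ and a factorization as in Lemma~\ref{lem:structure}. Let $p_k$ be the position at which $\bv_k$ starts in $\bx$, and put $D=p_r-p_1$. Let $I_k$ be the set of positions in $\bx$ occupied by $\bv_k$ and the first $\min\{R,|\bu_k|\}$ symbols of $\bu_k$. Define $I_k'$ in $\by$ in the same way, using $\bw_k$. Both windows have size at most $24R$. The \emph{charge} of the $k$th pair is
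\[
c_k=\sum_{i\in I_k}g_i(\bx)-\sum_{i\in I_k'}g_i(\by).
\]
It is an integer with $|c_k|\le96R\Lambda^4\le Q$.

\begin{lemma}\label{lem:charge}
A visible pair has nonzero charge.
\end{lemma}

\begin{proof}
Write $c_k=\sum_j\Lambda^{j-2}c^{(j)}$, where $c^{(j)}$ is defined like $c_k$ with $g^{(j)}$ in place of $g$. Since $|c^{(j)}|\le48R<\Lambda$, it suffices to find one $j$ with $c^{(j)}\ne0$. If $|\bv_k|-|\bw_k|$ is odd, then every $c^{(j)}$ is a sum of an odd number of signs, and we are done.

Otherwise, $\bw_k$ arises from $\bv_k$ by complementing an alternating substring. Let $A=[\alpha,\beta]$ be its positions in $\bx$, and let $\tilde\bx$ be $\bx$ with these positions complemented. Lemma~\ref{lem:regular}(ii), applied to $\tilde\bx$ and $\by$, gives
\[
c^{(j)}=\sum_{i\in I_k}\big(g_i^{(j)}(\bx)-g_i^{(j)}(\tilde\bx)\big).
\]
Consider an occurrence of a marker in $\bx$ that meets $A$. Its run of zeros has length at least two, so it does not lie inside $A$. The run must then contain $\alpha-1$ or $\beta+1$. Hence at most two of the five markers have an occurrence in $\bx$ that meets $A$. The same holds for $\tilde\bx$. So for some $j$, no occurrence of $10^j1$ in either word meets $A$.

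For this $j$, the two words have the same occurrences of $10^j1$. Thus $\tau_j(\bx,i)=\tau_j(\tilde\bx,i)$ for all $i$, and this value is constant for $i\in A$. Also, $x_i+i$ has constant parity on $A$. It follows that $g^{(j)}(\bx)$ and $g^{(j)}(\tilde\bx)$ agree outside $A$ and are opposite constants on $A$. Therefore $c^{(j)}=\pm2|A|\ne0$.
\end{proof}

For $f:\bbZ\to\mathbb R$, define
\[
S_f(\bx)=\sum_{i=1}^nf(i)g_i(\bx),\qquad \nabla f(i)=f(i+1)-f(i).
\]

\begin{lemma}\label{lem:estimate}
Let $r\ge2$. Suppose that $|\nabla f|\le\lambda$ everywhere, and that $[p_1-2,p_r+1]$ splits into at most $h$ intervals on each of which $\nabla f$ is constant. Then
\[
\Big|S_f(\bx)-S_f(\by)-\sum_{k=1}^rc_kf(p_k)\Big|\le\lambda Q\sqrt{hD}.
\]
\end{lemma}

\begin{proof}
Let $U_k$ be the set of positions of $\bu_k$ in $\bx$ that lie in no window. By Lemma~\ref{lem:regular}(ii), $g_i(\bx)=g_{i+\delta_k}(\by)$ for $i\in U_k$. Since $\delta_0=\delta_r=0$,
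\[
S_f(\bx)-S_f(\by)=\sum_{k=1}^r\Big(\sum_{i\in I_k}f(i)g_i(\bx)-\sum_{i\in I_k'}f(i)g_i(\by)\Big)
+\sum_{k=1}^{r-1}\sum_{i\in U_k}\big(f(i)-f(i+\delta_k)\big)g_i(\bx).
\]
Every position of $I_k\cup I_k'$ is within $25R$ of $p_k$. So replacing $f(i)$ by $f(p_k)$ turns the first part into $\sum_kc_kf(p_k)$, with an error of at most $3\cdot48R\cdot25R\lambda\cdot2\Lambda^4\le3\lambda\Lambda^6$.

As $r\le3$ and $|\delta_k|\le2$, the second part consists of at most four sums of the form $\pm\sum_{i\in U_k}\nabla f(i+e)g_i(\bx)$ with $-2\le e\le1$. In each, $U_k$ is an interval of at most $D$ positions in $[p_1,p_r]$, and it splits into at most $h$ intervals on which $\nabla f(i+e)$ is constant. By (R2) and the Cauchy--Schwarz inequality, each sum is at most $2\lambda\Lambda^4\sqrt{RhD}$ in absolute value. The total error is at most $3\lambda\Lambda^6+8\lambda\Lambda^4\sqrt{RhD}\le\lambda Q\sqrt{hD}$.
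\end{proof}

\subsection{Codes for Three Reads}\label{sec:three}

Differences confined to one short interval are handled by a standard checksum.

\begin{lemma}\label{lem:window}
For every integer $W\ge1$, there is a map $\Phi_W$ on $\{0,1\}^n$ with at most $(2W)^8$ values and the following property. If $\bx\ne\by$ agree outside an interval of length $W$ and $\D_2(\bx)\cap\D_2(\by)\ne\varnothing$, then $\Phi_W(\bx)\ne\Phi_W(\by)$.
\end{lemma}

\begin{proof}
Join two words of length $2W$ if their two-deletion balls meet. This graph has maximum degree at most $4\binom{2W}{2}^2<(2W)^4$, so it has a proper coloring by residues modulo $(2W)^4$. Pad $\bx$ with zeros on both sides and cut it into blocks of length $2W$ in two ways, offset from each other by $W$. For each way, record the sum of the colors of the blocks that meet $[n]$.

In one of the two ways, $\bx$ and $\by$ differ in exactly one block. Adding or removing a common prefix or suffix does not change the insertion-deletion distance. So the two versions of that block are adjacent in the graph, and the sums differ.
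\end{proof}

Let $B_0>Q^2$ be a power of two with $\log B_0=O(\log Q)$. Its value is fixed in the next subsection. Write $S_1$ and $S_{\rm id}$ for $S_f$ with $f(i)=1$ and $f(i)=i$. The \emph{basic syndrome} of $\bx$ is
\[
\big(S_1(\bx)\bmod(3Q+1),\quad S_{\rm id}(\bx)\bmod(4Qn+1),\quad\Phi_{2B_0}(\bx)\big).
\]
It takes at most $n(\log n)^{O(1)}$ values.

\begin{lemma}\label{lem:basic}
In the setting of Lemma~\ref{lem:structure}, suppose that $\bx$ and $\by$ have the same basic syndrome. Then case (c) holds, $D\ge B_0$, and
\begin{equation}\label{eq:moments}
c_1c_2c_3\ne0,\qquad c_1+c_2+c_3=0,\qquad|c_1p_1+c_2p_2+c_3p_3|\le Q\sqrt D.
\end{equation}
\end{lemma}

\begin{proof}
The words agree outside an interval of length $D+23R$. So Lemma~\ref{lem:window} gives $D\ge B_0$, and in particular $r\ge2$.

Lemma~\ref{lem:estimate} with $\lambda=0$ gives $S_1(\bx)-S_1(\by)=\sum_kc_k$. This is a multiple of $3Q+1$ of absolute value at most $3Q$, so it is zero. The same lemma with $\lambda=h=1$ gives $|S_{\rm id}(\bx)-S_{\rm id}(\by)|\le3Qn+Q\sqrt n\le4Qn$. Hence this difference is also zero, and $|\sum_kc_kp_k|\le Q\sqrt D$.

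In case (b), Lemma~\ref{lem:charge} now gives $c_1=-c_2\ne0$. Then $D\le Q\sqrt D$, so $D\le Q^2<B_0$, a contradiction. Thus case (c) holds, and all three charges are nonzero by Lemma~\ref{lem:charge}.
\end{proof}

Case (c) cannot occur when $N=3$. So the regular words with any given basic syndrome form an $(n,3;\D_2)$-reconstruction code. Taking the most frequent syndrome, we obtain
\begin{equation}\label{eq:three}
\rho(n,3;\D_2)\le\log n+O(\log\log n).
\end{equation}

\subsection{Codes for Two Reads}\label{sec:behrend}

It remains to exclude \eqref{eq:moments}, which says that $p_1,p_2,p_3$ approximately satisfy a linear equation with small coefficients. We use a coloring version of Behrend's construction \cite{Behrend}.

\begin{lemma}\label{lem:behrend}
For all integers $B\ge Q\ge2$, there is a coloring $\kappa_B:\bbZ\to[M_B]$ with $\log M_B=O(\sqrt{\log B\log Q})$ and the following property. Let $c_1,c_2,c_3$ be nonzero integers with sum zero and $|c_k|\le Q$. If $J_1,J_2,J_3$ have the same color, differ pairwise by less than $B$, and satisfy $|\sum_kc_kJ_k|\le4Q$, then $J_1=J_2=J_3$.
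\end{lemma}

\begin{proof}
Let $d=\lceil\sqrt{\log B/\log Q}\,\rceil$ and $b=\lceil B^{1/d}\rceil$. Let $\xi(J)=(\xi_0(J),\ldots,\xi_{d-1}(J))$ be the base-$b$ digits of $J\bmod b^d$. The color of $J$ records
\[
J\bmod(4Q+1),\qquad\big(\lfloor4Q\xi_i(J)/b\rfloor\big)_{0\le i<d},\qquad\|\xi(J)\|_2^2 .
\]
There are at most $(4Q+1)(4Q)^d\,db^2$ colors, which gives the bound on $M_B$.

Since $\sum_kc_k=0$, the first entry shows that $\sum_kc_kJ_k$ is a multiple of $4Q+1$, and hence zero. By the second entry, corresponding digits of the three numbers differ by less than $b/(4Q)$. So the integers $s_i=\sum_kc_k\xi_i(J_k)$ satisfy $|s_i|<b/2$. As $\sum_is_ib^i\equiv0\pmod{b^d}$, we find successively that $s_0,s_1,\ldots,s_{d-1}$ vanish.

Thus $\sum_kc_k\xi(J_k)=0$. Two of the $c_k$ have the same sign, so one of the three vectors is a convex combination of the other two with positive weights. The vectors have equal norms, so they coincide by strict convexity. Since $b^d\ge B$, we conclude that $J_1=J_2=J_3$.
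\end{proof}

The colors themselves vary too quickly to serve as weights in Lemma~\ref{lem:estimate}. We therefore color blocks of positions, interpolate between consecutive blocks, and repeat this at several scales.

Let $\beta_0=\lceil C\log Q\rceil$ and $B_0=2^{\beta_0}$. Here $C$ is an absolute constant, large enough that
\begin{equation}\label{eq:small}
\max\{Q,M_B\}\le B^{1/24}\qquad\text{for all }B\ge B_0 .
\end{equation}
Put $\beta_{s+1}=\lfloor4\beta_s/3\rfloor$ and $B_s=2^{\beta_s}$. The \emph{scales} are the numbers $B_s\le n$.

Fix a scale $B$, an offset $\theta\in\{0,B/4,B/2,3B/4\}$ and an exponent $e\in\{1,2\}$. The $J$th \emph{block} is the interval $[\theta+JB,\theta+(J+1)B)$. Let $f=f_{B,\theta,e}$ be equal to $2\kappa_B(J)^e$ on $[\theta+JB,\theta+JB+3B/4]$ and linear on $[\theta+JB+3B/4,\theta+(J+1)B]$, for every $J\in\bbZ$. The \emph{full syndrome} of $\bx$ consists of its basic syndrome and the residues
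\[
\lfloor S_{f_{B,\theta,e}}(\bx)\rfloor\bmod 8QM_B^2\qquad\text{for all }B,\theta,e.
\]

\begin{proposition}\label{prop:two}
The regular words with any given full syndrome form an $(n,2;\D_2)$-reconstruction code.
\end{proposition}

\begin{proof}
Suppose that two such words $\bx\ne\by$ have two common reads. By Lemma~\ref{lem:basic}, we have $r=3$ and $D\ge B_0$, and \eqref{eq:moments} holds. Let $B$ be the largest scale not exceeding $D$, so that $B\le D<B^{4/3}$. Write $M=M_B$.

A position lies in the last quarter of its block for exactly one of the four offsets. So we may choose $\theta$ such that none of $p_1,p_2,p_3$ does. Let $p_k$ lie in block $J_k$, and put $\kappa_k=\kappa_B(J_k)$. For $f=f_{B,\theta,e}$, we then have $f(p_k)=2\kappa_k^e$.

We apply Lemma~\ref{lem:estimate} to $f$ with $\lambda=8M^2/B$. The interval $[p_1-2,p_3+1]$ meets at most $D/B+3\le4D/B$ blocks, and each block splits into two intervals on which $\nabla f$ is constant. So we may take $h=8D/B$. By \eqref{eq:small}, the error is at most
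\[
\frac{8M^2Q}{B}\cdot\frac{\sqrt8\,D}{\sqrt B}\le23M^2QB^{-1/6}\le23B^{-1/24}\le\frac{23}{Q}\le1 .
\]
Thus $S_f(\bx)-S_f(\by)$ is within $1$ of the even integer $T=2\sum_kc_k\kappa_k^e$, and $|T|\le6QM^2$. The floors of $S_f(\bx)$ and $S_f(\by)$ therefore differ by less than $8QM^2$. They are congruent modulo $8QM^2$, so they are equal. It follows that $|S_f(\bx)-S_f(\by)|<1$. Hence $|T|<2$, and so $T=0$.

Together with \eqref{eq:moments}, this gives $\sum_kc_k\kappa_k^e=0$ for $e=0,1,2$. Consequently,
\[
c_1(\kappa_1-\kappa_2)(\kappa_1-\kappa_3)=\sum_kc_k(\kappa_k-\kappa_2)(\kappa_k-\kappa_3)=0,
\]
and likewise for the other two indices. The charges are nonzero, so each of the three colors equals another one. Hence $\kappa_1=\kappa_2=\kappa_3$.

Finally, $0\le p_k-\theta-J_kB<B$. So \eqref{eq:moments} yields $B\,|\sum_kc_kJ_k|\le Q\sqrt D+3QB\le4QB$. Also, $J_1\le J_2\le J_3$ and $J_3-J_1\le D/B+1<B$. Lemma~\ref{lem:behrend} now gives $J_1=J_3$, which contradicts $p_3-p_1=D\ge B$.
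\end{proof}

The eight residues at scale $B_s$ take $O(\sqrt{\beta_s\log Q})$ bits. The exponents $\beta_s$ grow geometrically and are at most $\log n$, so all the scales together take $O(\sqrt{\log n\log Q})$ bits. Since $\log Q=O(\log\log n)$, the most frequent full syndrome among the regular words gives
\begin{equation}\label{eq:two}
\rho(n,2;\D_2)\le\log n+O\big(\sqrt{\log n\log\log n}\big).
\end{equation}

\section{Reconstruction Codes for $t\ge2$ Deletions}\label{sec:t}

Theorem~\ref{thm:lift} turns codes for $s$ deletions into codes for $t$ deletions. On words with a typical number of runs, the implication can be reversed. Recall that $V_s=(n/2)^s/s!$.

\begin{proposition}\label{prop:transfer}
Fix $1\le s<t$, an integer $k\ge1$ and $0<\epsilon<1/2$. If $(k-1+\epsilon)V_{t-s}\le N\le(k-\epsilon)V_{t-s}$, then
\[
|\rho(n,N;\D_t)-\rho(n,k;\D_s)|\le2^{-\Omega(n)}.
\]
\end{proposition}

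\begin{proof}
Let $\eta>0$ be a sufficiently small constant. Call a word \emph{balanced} if its number of runs lies between $(1-\eta)n/2$ and $(1+\eta)n/2$. Only $2^{n-\Omega(n)}$ words are not balanced. By Theorem~\ref{thm:lev}(iii), the optimal codes for both problems have size $\Omega(2^n/n^{2t})$. So discarding their unbalanced words changes the redundancy by at most $2^{-\Omega(n)}$. It therefore suffices to show that the two problems impose the same condition on distinct balanced words $\bx$ and $\by$.

If $|\D_s(\bx)\cap\D_s(\by)|\le k-1$, then Theorem~\ref{thm:lift} gives
\[
|\D_t(\bx)\cap\D_t(\by)|\le(k-1)(1+\eta)^{t-s}V_{t-s}+O(n^{t-s-1})<N.
\]
Otherwise, take distinct words $\bz_1,\ldots,\bz_k\in\D_s(\bx)\cap\D_s(\by)$. Each has at least $(1-\eta)n/2-2s$ runs, and each ball $\D_{t-s}(\bz_i)$ lies in $\D_t(\bx)\cap\D_t(\by)$. By Theorem~\ref{thm:lev}(i) and (ii), the union of these balls has size at least
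\[
k(1-\eta)^{t-s}V_{t-s}-O(n^{t-s-1})\ge N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:two} and~\ref{thm:t}]
We use Proposition~\ref{prop:transfer} together with the monotonicity of $\rho$ in $N$.

The choice $(s,k)=(1,1)$ and Theorem~\ref{thm:lev}(iii) give $\rho(n,N;\D_t)\ge\log n-O(1)$ for all $N\le(1-\epsilon)V_{t-1}$. Combined with Proposition~\ref{prop:lower}, \eqref{eq:three} and \eqref{eq:two}, this proves Theorem~\ref{thm:two}.

The same bound is the lower bound in the first two cases of Theorem~\ref{thm:t}. For $t=2$ we have $V_0=1$, and the upper bounds in these cases are \eqref{eq:two} and \eqref{eq:three}. For $t\ge3$, they follow from the same two inequalities with $(s,k)=(2,2)$ and $(2,3)$.

The third case follows from $(s,k)=(1,2)$ and Theorem~\ref{thm:one}. The fourth follows from $(s,k)=(1,3)$, since $\rho(n,3;\D_1)=0$. Finally, if $t\ge3$ and $N\le(1-\epsilon)V_{t-2}$, then $(s,k)=(2,1)$ gives
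\[
\rho(n,N;\D_t)\ge\rho(n,1;\D_2)-o(1)\ge2\log n-O(1).\qedhere
\]
\end{proof}

\end{document}
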